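\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{Exact growth exponent in extremal models of pinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An initially flat elastic line of length $L$ is driven through quenched
obstacles by extremal dynamics. Krishnamurthy, Tanguy and Roux argued that
after $\theta$ moves per site its width is
$w\propto\theta^{\beta}L^{\beta-1/2}$, with $\beta=(\zeta+1/2)/(\zeta+1)$,
and that each moment of the height has its own exponent. We determine the
growth law rigorously for Poisson distributed obstacles. For elastic kernels
decaying as $r^{-\alpha}$ with $\alpha\ge2$, which include the crack front
and the Edwards-Wilkinson line, the widths of all orders are
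$\theta^{1+o(1)}$, uniformly for $1\ll\theta\le L^{c}$. Thus $\beta=1$, with
no size factor and no multiscaling. The upper bound, which already excludes
the size factor, holds for all $\alpha>3/2$. No scaling assumption is used.
\end{abstract}

\maketitle

The roughening of a front in a disordered medium is usually described by the
scaling hypothesis of Family and Vicsek \cite{FV}. When the disorder is
quenched, the front is pinned below a critical force, and the exponents of
this transition are known mainly from renormalization group calculations
\cite{NF} and from simulations. Rigorous work has shown that pinning occurs,
for local \cite{DDS} and long-range \cite{DST} elasticity, and has given
criteria for ballistic motion \cite{BT}.

Extremal dynamics, in which only the least stable site moves at each step,
brings a front to the transition without any tuning of the force
\cite{Sneppen,PMB,TGR}. Time is measured by the number of moves per site,
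$\theta=t/L$. The growth exponent $\beta$ is defined by the increase
$w\propto\theta^\beta$ of the width of an initially flat front.

Two pictures of this transient have been proposed. The first goes back to
the analysis of the Sneppen model by Tang and Leschhorn \cite{TL}; see also
Refs.~\cite{PMB,Kolton}. The front passes through pinned states with a growing
correlation length $\xi$. If its mean height and its width both scale as
$\xi^\zeta$, where $\zeta$ is the roughness exponent, then $\beta=1$. The
second picture was put forward for elastic lines by Krishnamurthy, Tanguy and
Roux (KTR) \cite{KTR}. A single depinned region invades the flat front, and
the width $w_m$ built on the moment of order $m$ obeys
\be\label{ktr}
w_m\propto\theta^{\beta_m}L^{\beta_m-1/m},\qquad
\beta_m=\frac{\zeta+1/m}{\zeta+1}.
\ee
The case $m=2$ agreed with their simulations, and it has since been quoted as
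typical of extremal dynamics \cite{Torok}. To our knowledge neither picture
has been proved for an elastic line.

In this letter we settle the question for Poisson distributed obstacles. We
prove that $\beta_m=1$ for every $m$, and that the factor depending on $L$ is
absent.

The front is a function $h(x)$ on a ring of $L$ sites. We write $|x|$ for the
distance to the origin, call a set of consecutive sites an \emph{arc}, and
denote the average over the ring by a bar. The elastic force is
\be
\LL h(x)=(J\star h)(x)-h(x),\qquad
c_0|x|^{-\alpha}\le J(x)\le C_0|x|^{-\alpha}\quad(x\ne0).
\ee
Here $J(0)=0$, $\sum_xJ(x)=1$, the kernel is a nonincreasing function of
$|x|\ge1$, and $c_0,C_0>0$ do not depend on $L$. This covers the periodic
kernels $J\propto|\sin(\pi x/L)|^{-\alpha}$ of Refs.~\cite{TGR,KTR}, where
$\alpha=2$ describes a planar crack \cite{GR}. By $\alpha=\infty$ we mean the
Edwards-Wilkinson case $J(\pm1)=1/2$.

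In each column $x$ the heights of the obstacles form an independent Poisson
process of density $\rho$ on the real line. Each obstacle has an independent
threshold $\eta$, whose law is either uniform on $[0,1]$ or exponential with
mean one. A site resting on an obstacle is \emph{stable} at force $F$ if
\be\label{stab}
F+\LL h(x)\le\eta .
\ee
At each step, the site with the smallest value of $\eta-\LL h$ jumps to the
next obstacle in its column. The jumps are therefore exponential with mean
$1/\rho$, whereas KTR took them uniform on $[0,d]$.

A straight line placed in this medium touches no obstacle. In the \emph{free
start}, each site therefore begins on the first obstacle above height $0$. In
the \emph{pinned start}, which corresponds to the set-up of KTR, each site
begins exactly at height $0$, on an additional obstacle with an independent
threshold of the same law. With $h_t$ the front after $t=\theta L$ moves, let
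\be
w_m=\Big(\,\overline{|h_t-\bar h_t|^m}\,\Big)^{1/m}.
\ee

\medskip\noindent
\textbf{Theorem.} \emph{Fix $\alpha>3/2$, $m\ge1$, $\rho>0$ and one of the two
threshold laws, and use the free start. There are constants $c,C,\theta_0>0$
such that, whenever $\theta_0\le\theta\le L^c$, the following holds with
probability at least $1-L^{-c}$:}
\be\label{upper}
w_m\le\theta\,e^{C\sqrt{\ln\theta}},
\ee
\emph{and, if $2\le\alpha\le\infty$,}
\be\label{lower}
w_m\ge c\,\theta\,(\ln\theta)^{-10}.
\ee
\emph{The same is true for the pinned start if the thresholds are exponential
and $\rho\ge\rho_0$, where $\rho_0$ depends only on the kernel.}
\medskip

The proof compares $h_t$ with the lowest pinned front at a suitable constant
force. We show that this front rarely rises far above its mean height, and
then that it cannot be concentrated near its mean height. The pinned start is
treated last. Several of the tools are classical: the no-passing rule
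\cite{Middleton}, statistical tilt symmetry \cite{NF,DEHP}, the insensitivity
of a finite sample to small changes of the disorder \cite{CCFS}, and the
construction of pinned fronts as minima of local pieces \cite{DDS}. The gluing
of pieces is in the spirit of box-crossing arguments in percolation \cite{DTT}.

We begin with the front at constant force. Call a function $g$ \emph{stable
on} a set $W$ if every site of $W$ rests on an obstacle and satisfies
Eq.~(\ref{stab}). The values of $g$ outside $W$ are arbitrary real numbers.
Since $J\ge0$, a stable site remains stable when other sites are lowered.
Hence $\min(g,g')$ is stable at $x$ whenever the minimum at $x$ is attained by
a function that is stable there.

Let $F$ be below the supremum of the thresholds, and let $\delta>0$ be small.
A horizontal layer of thickness $\delta$ carries a stable front if each column
has an obstacle with $\eta\ge F+\delta$ in it. Disjoint layers are
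independent, so nonnegative fronts stable on the whole ring exist. Only
finitely many lie below a given one, so there is a lowest one, $u$. Its law is
invariant under rotations of the ring, and $\max u$ has an exponential tail.
We set
\be
H=H(F)=\EE\,u(0).
\ee
The front $u$ increases with $F$. For a given $F$, almost surely no
configuration gives equality in Eq.~(\ref{stab}), so $u$ is constant near that
force. By dominated convergence $H$ is continuous, and it tends to $1/\rho$ as
$F\to-\infty$. The lowest site of $u$ has $\eta\ge F$, so $H$ diverges as $F$
approaches the supremum of the thresholds. Thus $H$ takes every value above
$1/\rho$.

The extremal trajectory from the free start passes through $u$. Indeed, as
long as $h_t$ is not stable at force $F$, the site that moves is unstable. If
$h_t\le u$, every site with $h_t(x)=u(x)$ is stable, so the move preserves
$h_t\le u$. The first stable configuration reached is therefore $u$. As the
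trajectory is increasing,
\be\label{order}
\bar h_t\le\bar u\quad\Longrightarrow\quad h_t\le u .
\ee

Three further facts will be used repeatedly.

(a) Shifting the obstacles in each column $x$ by a deterministic amount
$\varphi(x)$ preserves the law of the medium. If $g$ is stable on $W$ at force
$F+\delta$ and $\LL\varphi\le\delta$ on $W$, then $g+\varphi$ is stable on $W$
at force $F$ in the shifted medium.

(b) Say that $v\le M$ \emph{around} an arc $I$ if the average of $v$ is at
most $M$ on every arc that is disjoint from $I$ and adjacent to it. Define
$v\ge M$ around $I$ in the same way. For $x\in I$, each set
$\{y\notin I:J(y-x)>s\}$ is a disjoint union of at most two such arcs.
Integrating over $s$, we see that $v\le M$ around $I$ implies
$\sum_{y\notin I}J(y-x)[v(y)-M]\le0$. Stability inside $I$ is thus preserved
when a constant exterior $M$ is replaced by any $v\le M$ around $I$. It is
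also preserved when an exterior $v\ge M$ around $I$ is replaced by $M$. For a
stationary sequence $v\ge0$, the maximal ergodic inequality reads
$\PP(\sup_kk^{-1}\sum_{i=1}^kv(i)>M)\le\EE v(0)/M$. Applied at both ends of
$I$, it gives
\be\label{maximal}
\PP(v\le M\text{ around }I)\ge1-2\,\EE v(0)/M .
\ee

(c) Suppose that $g$ is nonnegative and stable on $I$, that $g=M$ outside $I$,
and that $u\le M$ around $I$. Then $u\le g$ on $I$. To see this, replace the
exterior of $g$ by $u$, using (b), and take the minimum with $u$. The result
is nonnegative and stable everywhere, so it equals $u$.

From now on $H\ge1$, and we put
\be
n=(2+\rho)H,\qquad \gamma=\min(\alpha,2)-\tfrac32>0 .
\ee
Until further notice, the positive constants $c$ and $C$ depend only on
$\alpha,c_0,C_0$ and $m$. In particular they do not depend on $\rho$.

We first show that $u$ stays in a thin strip over very long distances. Let
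$p(B,r)$ be the probability that $u$ exceeds $B$ somewhere on a given arc $I$
of $\min(r,L)$ sites. Say that the layer $[z,z+B]$ is \emph{crossed} if some
front is stable on $I$, lies in this layer on $I$, and equals $z$ outside $I$.
Lowering $u$ to $0$ outside $I$ shows that $[0,B]$ is crossed with probability
at least $1-p(B,r)$. By (a) the same holds for every layer of thickness $B$.

If $u\le A$ around $I$ and one of the layers $[A,A+B]$, $[A+B,A+2B]$ is
crossed, then $u\le A+2B$ on $I$ by (c). The two layers are independent, so
\be\label{rec}
p(A+2B,r)\le2H/A+p(B,r)^2 .
\ee
Take $N=2^{k+1}$ and $A=2HN^2$, so that $p(A,1)\le1/N$. If $B\ge A$ and
$p(B,r)\le1/N$, then Eq.~(\ref{rec}) gives $p(3B,r)\le2/N^2$, and a union
bound gives $p(3B,2^kr)\le1/N$. After $k$ rounds we have
$p(8\cdot12^kH,2^{k^2})\le2^{-k-1}$. The choice
$k=\lceil\sqrt{\log_2r}\,\rceil+6$ yields, for $r\ge2$,
\be\label{strip}
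p(B_r,r)\le\frac1{100},\qquad B_r=He^{C\sqrt{\ln r}} .
\ee
A crossing of the whole ring is a stable front. Using $j$ independent layers,
we also get
\be\label{max}
\PP(\max u>jB_L)\le100^{-j},\qquad j=1,2,\dots
\ee

Next we show that a long confined piece can be bent upwards at little cost in
probability. Let $I=\{|x|<R\}$ with $2\le R\le L/2$, and let
$\psi(x)=\min(|x|^2/R^2,1)$. We have
$\frac12[\psi(x+y)+\psi(x-y)]-\psi(x)\le\psi(y)$, and therefore
\be\label{kappa}
\LL\psi\le\kappa(R):=\sum_yJ(y)\psi(y)\le CR^{-1/2-\gamma}.
\ee
For $B\ge1$ and $\Lambda,M,z\ge0$, let $\mathcal A_\Lambda$ be the event that
some $g$, stable on $I$ at force $F$, satisfies
\be
0\le g-\Lambda\psi\le B\ \text{ on }I,\qquad
g=\Lambda-M\ \text{ outside }I,\qquad g(0)\le z .
\ee
We claim that
\be\label{bend}
\PP(\mathcal A_\Lambda)\ge\PP(\mathcal A_0)
-Cn^{3/2}\Lambda B^{1/2}R^{-\gamma}.
\ee

Put $\delta=\Lambda\kappa(R)$ and $\delta'=32n\delta$. We may assume
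$\delta'\le1/2$, since otherwise the claim is empty for large $C$. By (a), it
suffices to bound from below the probability of $\mathcal A_0$ at force
$F+\delta$. We pay for the extra force by increasing the density of obstacles.

For exponential thresholds, add $\delta$ to every threshold. A front stable at
$F$ becomes stable at $F+\delta$. The new medium can be completed, by adding
obstacles, to one with the original threshold law and density $\rho e^\delta$.

For uniform thresholds we need a bound on $1-F$. Since $\EE\LL u(0)=0$, the
threshold under $u(0)$ satisfies $\EE(1-\eta)\le1-F$. By Markov's inequality,
with probability at least $1/4$ we have both $1-\eta\le2(1-F)$ and
$u(0)\le4H$. The mean number of such obstacles in a column is at most
$8\rho H(1-F)$, so $1-F\ge1/(32n)$. Let $\lambda=1-\delta/(1-F)\ge1-\delta'$,
and multiply all heights and all values of $1-\eta$ by $\lambda$.
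Equation~(\ref{stab}) for $g$ at force $F$ becomes Eq.~(\ref{stab}) for
$\lambda g$ at force $F+\delta$. The exterior can be lowered back from
$-\lambda M$ to $-M$, and the new medium can be completed to one of density
$\rho/\lambda^2$.

In both cases, $\mathcal A_0$ is at least as likely at force $F+\delta$ and
density $\rho(1+6\delta')$ as at force $F$ and density $\rho$. This event
depends only on the obstacles in $I\times[0,B]$, whose mean number is
$\mu\le2\rho RB$. Poisson laws with means $\mu$ and $\mu(1+s)$ have relative
entropy at most $\mu s^2/2$. By Pinsker's inequality, their total variation
distance is at most $s\sqrt\mu/2$. Restoring the density thus costs at most
$3\delta'\sqrt{2nRB}$, which proves Eq.~(\ref{bend}).

These two estimates control all moments of $u$. Take $B=B_{2R}$ and
$\Lambda=R^{\gamma/2}$. Let $R_0=\lceil n^{C_1}\rceil$, with $C_1$ so large
that for all $R\ge R_0$ the error term in Eq.~(\ref{bend}) is at most $1/4$,
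$\Lambda\ge21H$, and $R^{-1}+2H/\Lambda\le R^{-\gamma/4}$. We assume
henceforth that $L\ge100R_0$.

With $M=0$ and $z=B$, Eqs.~(\ref{strip}) and (\ref{bend}) give
$\PP(\mathcal A_\Lambda)\ge1/2$. The vertical translates of this event by
$0,B,\dots,(j-1)B$ are independent. If one of them occurs and $u\le\Lambda$
around $I$, then $u(0)\le jB$ by (c). Hence
$\PP(u(0)>jB)\le2^{-j}+2H/\Lambda$. Taking $j=\lceil\log_2R\rceil$, we find
\be
\PP\big(u(0)>He^{C\sqrt{\ln R}}\big)\le R^{-\gamma/4},
\qquad R_0\le R\le L/2 .
\ee
Split $\EE[u(0)/H]^m$ at the levels corresponding to $R=R_0,2R_0,4R_0,\dots$
The part below the first level is at most $e^{C\sqrt{\ln n}}$. The
intermediate parts sum to at most $\sum_RR^{-\gamma/4}e^{C\sqrt{\ln R}}\le C$.
By the Cauchy-Schwarz inequality and Eq.~(\ref{max}), the part above the last
level is at most $L^{-\gamma/8}e^{C\sqrt{\ln L}}\le C$. Therefore
\be\label{moments}
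\EE\,u(0)^m\le H^me^{C\sqrt{\ln n}} .
\ee

We now turn to the lower bound, and assume $\alpha\ge2$. We shall prove that
\be\label{spread}
\varepsilon:=\EE|u(0)-H|/H\ge c\,(\ln n)^{-10}.
\ee
The idea is that the lowest pinned front must occasionally dip far below its
mean, since otherwise a lower pinned front would exist. If $\varepsilon$ is
small, these dips are narrow. A narrow dip, however, can anchor a wide
depression, and wide depressions make $\varepsilon$ large. Let
\be
K=\lceil\log_2(2R_0)\rceil\le C\ln n,\qquad b=\frac1{12K}.
\ee
We suppose that $\varepsilon\le c_*b^{10}$ and derive a contradiction when the
constant $c_*$ is small enough.

Let us check first that dips occur. Take $R=R_0$, with $B$ and $\Lambda$ as
above. Suppose that $u\ge H/2$ on $\{|x|<R_0\}$ with probability greater than
$0.99$. By Eq.~(\ref{strip}), with probability at least $0.9$ we then have
$H/2\le u\le B$ on this arc and $u(0)\le1.1H$. Translating down by $H/2$ shows
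that $\PP(\mathcal A_0)\ge0.9$ for $M=H/2$ and $z=0.6H$.
Equation~(\ref{bend}) gives $\PP(\mathcal A_\Lambda)\ge0.65$. Since
$\Lambda-M\ge20H$, fact (c) and Eq.~(\ref{maximal}) give
$\PP(u(0)\le0.6H)\ge0.55$, which is impossible for small $\varepsilon$.

There is consequently a smallest integer $\ell\le2R_0$ such that $u<H/2$
somewhere on $[1,\ell]$ with probability at least $0.01$. A single site
contributes at most $2\varepsilon$ to this probability, so $\ell\ge2$ and
\be\label{ell}
0.01\le\PP\Big(\min_{[1,\ell]}u<H/2\Big)\le0.02 .
\ee

The position and the shape of a dip are random, and we must extract from it a
local event with a fixed geometry. Let $D=(1-u/H)_+$, so that $0\le D\le1$ and
$\EE D(0)\le\varepsilon$. Consider a site $x^*\in[1,\ell]$ with $D(x^*)>1/2$.
For $j=0,\dots,K$, let $q_j$ be the greatest length of an arc containing $x^*$
on which the average of $D$ exceeds $s_j=1/2-3jb$. Then
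$1\le q_0\le\dots\le q_K$, and $s_K=1/4$.

Suppose that $q=q_K>b\ell/20$. Extending $D$ periodically, its sum over one of
the intervals $[1,\ell+q]$, $[1-q,0]$ exceeds $q/8$. Both have length at most
$21q/b$. By the maximal inequality this has probability at most
$336\varepsilon/b\le0.005$. Hence, with probability at least $0.005$, there is
a site $x^*$ with $q_K\le b\ell/20<2^K$. For such a site, $q_{j+1}\le2q_j$ for
some $j<K$.

By the pigeonhole principle we can now fix an index $j$ and a power of two
$r\le b\ell/20$ such that, with probability at least $0.005/K^2$, some $x^*$
satisfies
\be\label{scale}
r\le q_j<2r,\qquad q_{j+1}<4r .
\ee
Write $s=s_j$ and work on this event. Since $D\le1$, the arc that defines
$q_j$ contains at least $br$ sites $x$ with $D(x)>s-b$. All of them satisfy
$|x-x^*|<2r$.

We find suitable endpoints by counting records, as in Pliss's lemma
\cite{Pliss}. For $k\le L$ put
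\be
S(k)=\sum_{i=0}^{k-1}\big[D(x^*+i)-(s-2b)\big],\qquad
S^*(k)=\max_{k\le k'\le L}S(k').
\ee
The increments of $S$ are at least $-1/2$, so $S^*(2r)\ge-r$. By
Eq.~(\ref{scale}), $S(k)\le-bk$ for $k\ge4r$, so $S^*(4r/b)\le-4r$. The
function $S^*$ decreases from $k$ to $k+1$ only when $S^*(k)=S(k)$, and then
by at most $1/2$. There are therefore at least $r$ values $k\in[2r,4r/b)$ with
$S^*(k)=S(k)$. For each of them, $D$ has average at most $s-2b$ on every arc
that starts at $x_+=x^*+k$ and runs to the right without reaching $x^*$. In
the same way we obtain $r$ endpoints $x_-$ on the left.

We have thus found at least $br^3$ triples $x_-<x<x_+$ such that
\be\label{triple}
D(x)>s-b,\qquad D\le s-2b\ \text{ around }I=(x_-,x_+).
\ee
There are at most $2\ell$ possible positions of $x$, and at most $5r/b$ values
of each of $x-x_-$ and $x_+-x$. Taking expectations, some deterministic triple
satisfies Eq.~(\ref{triple}) with probability at least
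\be
\frac{0.005}{K^2}\,\frac{br^3}{2\ell\,(5r/b)^2}\ge cb^5\,\frac r\ell .
\ee

Equation~(\ref{triple}) implies that $u(x)<H(1-s+b)$ and that
$u\ge H(1-s+2b)$ around $I$. Replace the exterior of $u$ by the latter
constant, and translate upwards by $H(s-3b/2)$. With $\Delta=bH/2$, we
conclude that the following \emph{anchor event} has probability at least
$cb^5r/\ell$: there is a $g\ge0$, stable on $I$, with
\be\label{anchor}
g=H+\Delta\ \text{ outside }I,\qquad g(x)\le H-\Delta .
\ee
The arc $I$ has fewer than $10r/b$ sites, so at least $b\ell/(20r)$ disjoint
translates of it fit in $[1,\ell]$. Their anchor events are independent. The
number $Y$ of those that occur satisfies
\be\label{Y}
\EE Y\ge cb^6,\qquad\EE Y^2\le\EE Y+(\EE Y)^2 .
\ee

An anchor is useful because the elastic response to a point force is wide.
This is the only place where $\alpha\ge2$ is needed. Let $W=[1-\ell,2\ell]$,
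and write $\langle\cdot\rangle_W$ for the average over $W$. Let $G$ be the
Green function of $W$, so that $-\LL G(\cdot,x)=\delta_x$ on $W$ and
$G(\cdot,x)=0$ outside. It is symmetric. By the maximum principle,
$\chi=G(\cdot,x)/G(x,x)$ lies between $0$ and $1$. We claim that, for
$x\in[1,\ell]$,
\be\label{green}
\langle\chi\rangle_W\ge c\,(\ln\ell)^{-3}\ge\omega:=c'b^3 .
\ee

Put $a=\min(\alpha,3)$. The function $1-\psi(\cdot-x)$, with $R=\ell$, is
supported in $W$ and equals $1$ at $x$. Its Green representation and
Eq.~(\ref{kappa}) give $1\le\kappa(\ell)\sum_yG(x,y)$. Direct summation gives
$\kappa(\ell)\le C\ell^{1-a}\ln\ell$.

To bound $G(x,x)$, let $f=G(\cdot,x)$ and note that
\be
G(x,x)=\mathcal E:=\tfrac12\sum_{y,y'}J(y-y')\,[f(y)-f(y')]^2 .
\ee
Let $f_k$ be the average of $f$ over the block $x+[2^k-1,2^{k+1}-1)$. Applying
the Cauchy-Schwarz inequality to all pairs of sites in two consecutive blocks
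gives $(f_k-f_{k+1})^2\le C2^{k(\alpha-2)}\mathcal E$ for finite $\alpha$.
Using only nearest neighbours gives $(f_k-f_{k+1})^2\le C2^k\mathcal E$ for
every $\alpha$. Now $f_0=G(x,x)$, and $f_k=0$ for the first $k$ with
$2^k>2\ell$. Since $a\ge2$, summing the differences gives
$G(x,x)\le C(\ln\ell)^2\ell^{a-2}$. The two estimates together prove
Eq.~(\ref{green}).

Set $A=\omega\Delta/10$, which is of order $b^4H$. To each translate $(I,x)$
we attach a \emph{depression event}: there is a $\tau\ge0$, stable on
$W\setminus\{x\}$, with
\be\label{depression}
\tau(x)=H-\Delta,\quad \tau=H+A\text{ outside }W,\quad
\tau\le H+\Delta\text{ around }I,\quad\langle\tau\rangle_W\le H-2A .
\ee
This event has probability at least $1/2$. To see this, require that
$u\ge H/2$ on $W$, and that $|u-H|$ be at most $A$ at $x$, on average over
$W$, around $W$, and around $I$. By Eqs.~(\ref{ell}) and (\ref{maximal}) and
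Markov's inequality, these requirements fail with probability at most
$0.06+6\varepsilon H/A\le1/2$.

Apply (a) with $\varphi=2A-\Delta\chi/2$, for which $\LL\varphi=0$ on
$W\setminus\{x\}$. In the shifted medium, $u+\varphi$ is stable on
$W\setminus\{x\}$ and nonnegative. It is at least $H+A$ around $W$ and at
least $H-\Delta$ at $x$. We may therefore replace its exterior by $H+A$ and
lower its value at $x$ to $H-\Delta$. The resulting function $\tau$ is
everywhere at most $H+2A+|u-H|$, so $\tau\le H+3A\le H+\Delta$ around $I$.
Finally, $\langle\tau\rangle_W\le H+3A-\omega\Delta/2=H-2A$.

Suppose now that the anchor event and the depression event of the same
translate both occur. By (b) we may replace the exterior of $g$ by $\tau$.
Since $g(x)\le\tau(x)$, the minimum of the two functions is then stable on all
of $W$. If moreover $u\le H+A$ around $W$, fact (c) gives $u\le\tau$ on $W$,
and hence $\langle|u-H|\rangle_W\ge2A$. Let $X\le Y$ be the number of
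translates for which both events occur. We have shown that
\be\label{Xupper}
\PP(X\ge1)\le\frac{2\varepsilon H}{A}+\frac{\varepsilon H}{2A}
\le C\varepsilon b^{-4}\le Cc_*b^6 .
\ee

On the other hand, both events are preserved when obstacles are added. Any two
such events are positively correlated, by the Harris-FKG inequality for
Poisson processes \cite{LP}. Thus $\EE X\ge\EE Y/2$, and Eq.~(\ref{Y}) gives
\be
\PP(X\ge1)\ge\frac{(\EE X)^2}{\EE Y^2}
\ge\frac{\EE Y}{4(1+\EE Y)}\ge cb^6 .
\ee
For small $c_*$ this contradicts Eq.~(\ref{Xupper}), and Eq.~(\ref{spread}) is
proved.

To return to the dynamics, we must replace disorder averages by spatial
averages. In this step the constants may depend on $\rho$. Let
$\Lambda=L^{\gamma/(4m+12)}$ and $R=\lfloor\sqrt L\rfloor$. Suppose that $L$
is large and $H\le\Lambda^{1/2}$. We claim that, for each of the functions
$\Phi(z)=z$, $|z-H|$ and $z^m$,
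\be\label{self}
\EE\,\big|\,\overline{\Phi(u)}-\EE\Phi(u(0))\big|\le CL^{-\gamma/4}.
\ee

By Eq.~(\ref{max}), the event $\max u>\Lambda$ contributes less than any power
of $1/L$ to the probabilities and moments involved. Consider the lowest
nonnegative fronts that are stable on $\{y:|y-x|<R\}$ and equal to $0$,
respectively $\Lambda$, outside this arc. Let $u_x^-\le u_x^+$ be their values
at $x$, truncated at $\Lambda$. When $\max u\le\Lambda$, the first front lies
below $u$ and the second above $u$, so that $u_x^-\le u(x)\le u_x^+$.

Equation~(\ref{bend}), with $B=\Lambda$ and $M=0$, then gives
$\PP(u_0^+\le z)\ge\PP(u_0^-\le z)-C\Lambda^3R^{-\gamma}$ for
$0\le z<\Lambda$. Integrating over $z$ yields
$\EE|u(0)-u_0^-|\le C\Lambda^4L^{-\gamma/2}$. On $[0,\Lambda]$, each $\Phi$ is
bounded by $\Lambda^m$ and has Lipschitz constant at most $m\Lambda^{m-1}$.
Variables $u_x^-$ at distance at least $2R$ are independent, so the spatial
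average of $\Phi(u_x^-)$ has standard deviation at most $2\Lambda^mL^{-1/4}$.
The total error is at most $C\Lambda^{m+3}L^{-\gamma/2}$, which is
Eq.~(\ref{self}).

Given $\theta$, we now choose $F$ so that
\be\label{choice}
H=(\theta+1)/\rho+3 .
\ee
For $\theta_0\le\theta\le L^c$, with $c$ small and $\theta_0$ large, all the
conditions imposed on $L$ are met. Each jump is independent of the past. For
the free start, $L\bar h_t$ is therefore a sum of $t+L$ independent
exponential variables of mean $1/\rho$. By Chebyshev's inequality and
Eq.~(\ref{self}), with probability at least $1-L^{-c}$, the quantity
$\bar h_t$ and the three averages $\overline{\Phi(u)}$ all lie within $1/2$ of
their means.

On this event Eq.~(\ref{order}) gives $0\le h_t\le u$, and
$\bar u-\bar h_t\le C$. Consequently
\be\label{finish}
w_m\le2\big(\overline{u^m}\big)^{1/m},\qquad
w_m\ge w_1\ge\overline{|u-H|}-(\bar u-\bar h_t)-|H-\bar h_t|
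\ge\varepsilon H-C .
\ee
With Eqs.~(\ref{moments}) and (\ref{spread}), this proves the theorem for the
free start.

It remains to examine the pinned start, in which the initial line is a row of
perfectly aligned obstacles. We show that for short jumps this row holds the
front back by at most one unit on average. The thresholds are now exponential,
and the constants in the next two paragraphs do not depend on $\rho$.

We first check that, for large $\rho$, $H(F)=1$ implies $F>1$. Suppose instead
that $F\le1$. Let $z_0=0$, and let $z_1<z_2<\dots$ be the positive heights of
the obstacles with $\eta\ge2$ in column $0$. They have density
$\rho'=\rho e^{-2}$. Put $V=(J\star u)(0)$. The site $0$ would be stable on
the first of these obstacles above $(V-1)_+$, so by minimality $u(0)$ is no
higher. For any $\delta>0$ it follows that
\be\label{gap}
u(0)\le(1+\delta)(V-1)_++\Gamma,\qquad
\Gamma=\sum_{k\ge0}\big[z_{k+1}-(1+\delta)z_k\big]_+ .
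\ee
The term of index $k$ has mean $(1+\delta)^{-k}/\rho'$, so
$\EE\Gamma=(1+\delta)/(\rho'\delta)$.

Take $\delta=\rho^{-1/2}$ and average Eq.~(\ref{gap}), using
$\EE V=\EE u(0)=1$. This gives $\EE\min(V,1)\le C\rho^{-1/2}$. But
$\EE V^2\le\EE u(0)^2$, so the Paley-Zygmund inequality and
Eq.~(\ref{moments}) give
\be
\EE\min(V,1)\ge\frac1{8\,\EE V^2}\ge e^{-C\sqrt{\ln(2+\rho)}} .
\ee
The two bounds are incompatible for $\rho\ge\rho_0$, and we take $\rho_0\ge4$.
By monotonicity, the force chosen in Eq.~(\ref{choice}) then exceeds $1$.

We can now trade the initial row for the part of the medium just behind it,
which the dynamics never visits. Let $E_x$ be the largest value of $\eta+z$
among the obstacles of column $x$ with heights $z\in[-1,0)$, or $-\infty$ if
there is none. For $s\ge1$ and $\rho\ge4$,
\be
\PP(E_x\ge s)=1-\exp\big[-\rho(1-e^{-1})e^{-s}\big]\ge e^{-s}.
\ee
The initial thresholds $\eta_0(x)$ can thus be coupled to the medium below
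height $0$, column by column, so that $E_x\ge\eta_0(x)$ whenever
$\eta_0(x)\ge1$.

Let $u'\le u$ be the lowest nonnegative stable front in the presence of the
initial row. A site with $u'(x)=0$ has $\eta_0(x)\ge F>1$. Move every such
site down to the obstacle that realizes $E_x$. This move increases its own
elastic force by $|z|$ and its threshold by at least $|z|$, and it can only
lower the forces on other sites. We obtain a stable front in the medium
without the initial row. Hence $u''\le u'\le u$, where $u''$ is the lowest
stable front above height $-1$ in that medium.

By (a), $u''+1$ has the law of $u$, so Eq.~(\ref{self}) applies to it. With
probability at least $1-L^{-c}$ we therefore have
$\overline{u'}\ge H-3/2>\bar h_t$, where now $\EE\bar h_t=\theta/\rho$. The
argument for Eq.~(\ref{order}) applies to $u'$ and gives $h_t\le u'\le u$.
Equation~(\ref{finish}) follows as before, and the proof of the theorem is
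complete.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$\alpha$ & $\beta$, numerical value & $\beta$ from Eq.~(\ref{ktr})
& $\beta_m$, all $m\ge1$\\
& listed in Ref.~\cite{KTR} & with $m=2$ & (Poisson obstacles)\\
\hline\hline
2.0 & 0.61 & 0.63 & 1\\
2.5 & 0.65 & 0.70 & 1\\
3.0 & 0.70 & 0.75 & 1\\
$\infty$ & 0.8 & 0.78 & 1\\
\hline
\end{tabular}
\end{center}
\caption{Growth exponents listed by KTR, and the asymptotic value given by
Eqs.~(\ref{upper}) and (\ref{lower}).}
\label{tab}
\end{table}

Table~\ref{tab} compares the result with the values of KTR. The difference is
also qualitative. At fixed large $\theta$, Eq.~(\ref{ktr}) with $\zeta>0$
makes $w_2$ diverge with $L$, whereas Eq.~(\ref{upper}) keeps it bounded. Our
bound on $\overline{h_t^2}$ and the Paley-Zygmund inequality also show that a
fraction at least $e^{-C\sqrt{\ln\theta}}$ of the sites, independent of $L$,
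has advanced by half the mean height. A single growing region would occupy a
vanishing fraction. If one accepts the usual scaling argument for the dynamic
exponent, $z_1=\zeta$ \cite{PMB,KTR}, then $\beta=1$ restores the
Family-Vicsek relation $\zeta=\beta z_1$.

The theorem shows that Eq.~(\ref{ktr}) is not a general law of extremal
dynamics, even for a front that starts exactly flat and pinned. It does not
cover the precise microscopic model simulated by KTR, which combines uniform
jumps, uniform thresholds and the pinned start. Being asymptotic, it also says
nothing about slopes measured at $L=1024$. For long jumps the initial row may
pin more strongly than the bulk. Growth from a single nucleus is then
plausible, but we have not proved it.

In summary, an elastic line with $\alpha\ge2$, released from a straight
position among Poisson obstacles, roughens under extremal dynamics in
proportion to the number of moves per site, up to subpolynomial factors. The
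growth exponent is exactly $1$ for every moment, whatever the value of
$\zeta$. The lower bound for $3/2<\alpha<2$, and the extension from
$\theta\le L^c$ up to the saturation time, remain open.

\begin{thebibliography}{99}
\bibitem{FV} F. Family and T. Vicsek, J. Phys. A \textbf{18}, L75 (1985).
\bibitem{NF} O. Narayan and D. S. Fisher, Phys. Rev. B \textbf{48}, 7030
(1993).
\bibitem{DDS} N. Dirr, P. W. Dondl and M. Scheutzow, Interfaces Free Bound.
\textbf{13}, 411 (2011).
\bibitem{DST} P. W. Dondl, M. Scheutzow and S. Throm, arXiv:1201.4836.
\bibitem{BT} T. Bodineau and A. Teixeira, arXiv:1311.5138.
\bibitem{Sneppen} K. Sneppen, Phys. Rev. Lett. \textbf{69}, 3539 (1992).
\bibitem{PMB} M. Paczuski, S. Maslov and P. Bak, Phys. Rev. E \textbf{53}, 414
(1996).
\bibitem{TGR} A. Tanguy, M. Gounelle and S. Roux, Phys. Rev. E \textbf{58},
1577 (1998).
\bibitem{TL} L.-H. Tang and H. Leschhorn, Phys. Rev. Lett. \textbf{70}, 3832
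(1993); H. Leschhorn and L.-H. Tang, Phys. Rev. E \textbf{49}, 1238 (1994).
\bibitem{Kolton} A. B. Kolton, A. Rosso, E. V. Albano and T. Giamarchi,
arXiv:cond-mat/0608386.
\bibitem{KTR} S. Krishnamurthy, A. Tanguy and S. Roux, Eur. Phys. J. B
\textbf{15}, 149 (2000); arXiv:cond-mat/9908413.
\bibitem{Torok} J. T\"or\"ok, S. Krishnamurthy, J. Kert\'esz and S. Roux,
arXiv:cond-mat/0004218.
\bibitem{GR} H. Gao and J. R. Rice, J. Appl. Mech. \textbf{56}, 828 (1989).
\bibitem{Middleton} A. A. Middleton, Phys. Rev. Lett. \textbf{68}, 670 (1992).
\bibitem{DEHP} B. Dembin, D. Elboim, D. Hadas and R. Peled, arXiv:2401.06768.
\bibitem{CCFS} J. T. Chayes, L. Chayes, D. S. Fisher and T. Spencer, Phys.
Rev. Lett. \textbf{57}, 2999 (1986).
\bibitem{DTT} H. Duminil-Copin, V. Tassion and A. Teixeira, Probab. Theory
Relat. Fields \textbf{171}, 685 (2018).
\bibitem{Pliss} V. A. Pliss, Differ. Uravn. \textbf{8}, 268 (1972).
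\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}
(Cambridge University Press, 2017), Theorem 20.4.
\end{thebibliography}

\end{document}
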